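\documentclass{article}
\usepackage{amssymb, amsmath, amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\DD}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\db}{\overline{\partial}}

\title{\bf Omitted values in Mergelyan's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a plane compact set with connected complement, every continuous function which is holomorphic in the interior is a uniform limit of polynomials. Suppose that the function omits a set $E$ in the interior. We ask whether the polynomials can be chosen to omit $E$ on the whole compact set, and we show that this is always possible if and only if the closure of $E$ is totally disconnected. This answers questions of Andersson and Rousu on finite, countable and uncountable sets. The main tool is a simultaneous approximation carried out in the universal covering of the complement of $E$.
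\end{abstract}

\section{Introduction and main results}

For a compact set $K\subset\C$ with interior $K^\circ$, let $A(K)$ be the algebra of continuous functions on $K$ which are holomorphic in $K^\circ$, with the uniform norm $\|\cdot\|_K$. If $\C\setminus K$ is connected, the polynomials are dense in $A(K)$ by Mergelyan's theorem. We say that a function $f$ \emph{omits} $E\subset\C$ on a set $X$ if $f(X)\cap E=\emptyset$. We call $E$ \emph{avoidable} if, for every compact $K$ with connected complement, each $f\in A(K)$ omitting $E$ on $K^\circ$ is a uniform limit of polynomials omitting $E$ on $K$.

Motivated by the universality of the Riemann zeta function, Andersson \cite[Conjecture 2]{An} conjectured that $\{0\}$ is avoidable. Zero-free approximation was obtained for certain unions of Jordan domains in \cite{An, AG, GK}, for locally connected $K$ by Khrushchev \cite{Kh}, and for special classes of functions by Danielyan \cite{Da}. A version for continuous maps is due to Izzo \cite{Iz}.

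Larger sets were first considered by Andersson and Rousu \cite{AR}; see also \cite{An2}. They treat countable $E$ when $K^\circ$ is empty or consists of finitely many Jordan domains with disjoint closures, and they show that an avoidable set has no non-trivial connected subset. They ask whether two-point sets, finite sets and countable sets are avoidable \cite[Question 1]{AR}, and what can be said about uncountable sets. The case of $E=\{0,1\}$ and two tangent discs is singled out as an open problem \cite[Problem 1]{AR}.

There is a basic difference between one omitted value and many. A zero-free function can be corrected by multiplying it with an exponential. As soon as $E$ has two points its complement is hyperbolic, and no such group of corrections is at hand. Moreover, $E$ need not have any isolated points. Nevertheless, the only obstruction turns out to be the one given by Hurwitz's theorem.

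\begin{thm}\label{closure}
Let $E\subset\C$ be closed and totally disconnected, and let $K$ be compact with connected complement. For $f\in A(K)$ the following are equivalent.
\begin{itemize}
\item[(a)] $f$ is a uniform limit on $K$ of polynomials which omit $E$ on $K$.
\item[(b)] On each component of $K^\circ$, the function $f$ is constant or omits $E$.
\end{itemize}
\end{thm}

Section \ref{sec2} contains the proof. The condition on $E$ is sharp, and we obtain a description of all avoidable sets, closed or not.

\begin{thm}\label{char}
A set $E\subset\C$ is avoidable if and only if its closure is totally disconnected.
\end{thm}

This is proved in Section \ref{sec3}.

\begin{remark}
1. All finite sets are avoidable. So Problem 1 and the first two parts of Question 1 in \cite{AR} have positive answers. The statement conjectured by Andersson is the special case $E=\{0\}$; nothing about that case is used in the proof.

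2. Countability is neither necessary nor sufficient. Every Cantor set is avoidable, even if it has positive area, while the set of rational numbers in $[0,1]$ is not. Theorem \ref{char} decides the third part of Question 1 for each individual countable set, and likewise the question on uncountable sets.
\end{remark}

Suppose that $K$ has connected complement and lies in the strip $1/2<\re s<1$. The theorem of Voronin and Bagchi (see \cite[Theorem 1.9]{St}) states that, if $p\in A(K)$ has no zeros on $K$ and $\eps>0$, then the set of $\tau>0$ with $\|\zeta(\cdot+i\tau)-p\|_K<\eps$ has positive lower density.

\begin{corollary}
Let $K$ be as above, let $E$ be closed and totally disconnected with $0\in E$, and let $f\in A(K)$ omit $E$ on $K^\circ$. For each $\eps>0$, the set of $\tau>0$ such that $\zeta(\cdot+i\tau)$ omits $E$ on $K$ and $\|\zeta(\cdot+i\tau)-f\|_K<\eps$ has positive lower density.
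\end{corollary}

To see this, choose a polynomial $p$ omitting $E$ on $K$ with $\|p-f\|_K<\eps/2$, and approximate $p$ with an error less than $\min(\eps/2,\dist(p(K),E))$.\\

Our method resembles the principle of simultaneous approximation which goes back to Havin and Khrushchev (see \cite{Hr}) and on which Beise and M\"uller \cite{BM} base their results on universal Taylor series: a holomorphic function can be close to one function inside the disc and to an unrelated function on a small part of the boundary. A zero-free version for the disc is given in \cite{BIMS}. Here the first function is a dilation of $f$ with respect to a Riemann map of a component of $K^\circ$, as in \cite{An}. The second is an approximant which is already known to omit $E$. The small set is the one on which the dilation fails to approximate $f$.

Omitting $E$ is not a convex condition, and our construction takes place in the universal covering. It uses the classical peak functions $1/(1+q)$ with $\re q\ge0$. The decisive point is that the finite area of $K$ makes the exceptional set so small that there is room to pass from the first function to the second, however close $f$ comes to $E$. We also borrow two standard devices: the approximation of a domain from outside, as in the proof of the Farrell--Markushevich theorem, and the gluing of local solutions by a weighted $\db$-equation, familiar from the corona problem (cf.\ \cite{Jo}).

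\section{Proof of Theorem \ref{closure}}\label{sec2}

We write $B(c,s)$ for open discs, $\DD=B(0,1)$, $\T=\partial\DD$, and $\lambda_2$ for area measure. The following classical facts are used.

\begin{itemize}
\item[(F1)] If $E$ is closed and totally disconnected and $B$ is an open disc, then $B\setminus E$ is connected and dense in $B$ (see \cite[Chapter IV]{HW}).
\item[(F2)] Let $K$ be compact with connected complement. Then $K$ has a decreasing basis $(V_n)$ of bounded open neighbourhoods with simply connected components, and the components of $K^\circ$ are simply connected. Each continuous function on $\partial K$ is a uniform limit of rational functions with poles off $\partial K$ (by the Walsh--Lebesgue theorem and Bishop's peak point criterion, see \cite[Chapter II]{Ga}).
\item[(F3)] Let $U$ be a component of $K^\circ$ and $D_n$ the component of $V_n$ containing $U$. Let $\psi:\DD\to U$ and $\psi_n:\DD\to D_n$ be conformal, with $\psi_n(0)=\psi(0)$ and positive derivatives at $0$. Then $\psi_n\to\psi$ and $\psi_n^{-1}\to\psi^{-1}$ locally uniformly on $\DD$ and $U$, respectively. This is Carath\'eodory's kernel theorem (see \cite[Section 1.4]{Po}), since $U$ is the kernel of $(D_n)$.
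\end{itemize}

Let $\rho$ be the hyperbolic distance in $\DD$, with density $2/(1-|x|^2)$. We recall that
\begin{equation}\label{h1}
\log\Big(1+\frac{|x-x'|}{1-|x|}\Big)\le\rho(x,x')\le 2\log\Big(1+\frac{2|x-x'|}{1-\max(|x|,|x'|)}\Big)
\end{equation}
and
\begin{equation}\label{h2}
\frac{1-|x'|}{1-|x|}\le e^{\rho(x,x')}\le\frac{4|1-\overline xx'|^2}{(1-|x|)(1-|x'|)}.
\end{equation}
By the Schwarz--Pick lemma, holomorphic maps $\varphi:\DD\to\DD$ do not increase $\rho$. In particular, $|\varphi(x)-\varphi(x')|\le\rho(x,x')$. If $\Delta$ is the hyperbolic disc with centre $x_0$ and radius $b$, and $\rho_\Delta$ is its own hyperbolic distance, then a computation with $x_0=0$ gives
\begin{equation}\label{h3}
e^{\rho_\Delta(x_0,x)}\le \frac{e^{\rho(x_0,x)}}{1-e^{\rho(x_0,x)-b}}\qquad(x\in\Delta).
\end{equation}

The first lemma is the local form of the simultaneous approximation. It provides a holomorphic switch which gives $\varphi(a)$ for $q=0$ and nearly $w$ for large $q$, and which stays near a prescribed domain in between.

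\begin{lemma}\label{switch}
Let $\varphi$ map $\DD$ conformally onto $Y\subset\DD$, let $L\subset\DD$ and $L_0\subset L\cap Y$ be compact, and let $0<\beta<1$. There are constants $M,C>0$ and a holomorphic function $T=T(a,w,q)$ with the following property. If $a\in\DD$, $w\in L$, $\re q\ge0$, and if $w\in L_0$ or $|q|\ge M$, then $T\in\DD$ and
\begin{itemize}
\item[(i)] $\rho(T,Y)\le\beta$ if $w\in L_0$,
\item[(ii)] $\rho(T,w)\le\beta$ if $|q|\ge M$,
\item[(iii)] $\rho(T,\varphi(a))\le C\log\big(1+|q|/(1-|a|)\big)$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $u=\varphi(0)$. The function $\varphi(\tau\varphi^{-1}(w))$ maps $\overline\DD\times L_0$ onto a compact subset of $Y$. By Taylor expansion of $\varphi$ and Runge's theorem for $\varphi^{-1}$, it is uniformly approximated there by polynomials $u+P(\tau,w)$ with $P(0,w)=0$. For a good approximation, the polynomial
\[
\Lambda(\tau,w)=P(\tau,w)+\tau\big(w-u-P(1,w)\big)
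\]
satisfies $u+\Lambda(\overline\DD\times L_0)\subset Y$. Since $\Lambda(0,w)=0$ and $\Lambda(1,w)=w-u$, there is $C_1$ with
\[
|\Lambda(\tau,w)|\le C_1|\tau|,\qquad |u+\Lambda(\tau,w)-w|\le C_1|1-\tau|\qquad(|\tau|\le 1,\ w\in L).
\]
Choose $R\ge2$ such that, for each $x'$ in the compact set $L\cup(u+\Lambda(\overline\DD\times L_0))$, all points within Euclidean distance $3/R$ of $x'$ lie within hyperbolic distance $\beta$ of $x'$. With $M_1\ge1$ to be fixed, set
\[
x=\varphi\Big(\frac a{1+q}\Big),\qquad \tau=\Big(\frac q{q+M_1}\Big)^2,\qquad T=x+\Lambda(\tau,w).
\]
Then $x\in Y$ and $|\tau|\le1$. By \eqref{h1},
\[
\rho(x,\varphi(a))\le2\log\big(1+2|q|/(1-|a|)\big),
\]
so it suffices to prove (iii) with $x$ in place of $\varphi(a)$.

Let $|q|\le R$. Since $|1+q|^2\ge1+|q|^2$, the Schwarz--Pick lemma gives $1-|x|\ge c\max(1-|a|,|q|^2)$, where $c>0$ depends only on $u$ and $R$. Also $|T-x|\le C_1|q|^2/M_1^2$. If $M_1$ is large, it follows that $T\in\DD$ and
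\[
\rho(T,x)\le\beta\min\big(1,|q|/(1-|a|)\big).
\]
This gives (i) and (iii). Now choose $M>R$ such that $C_1|1-\tau|\le1/R$ for $|q|\ge M$.

Let $|q|>R$. Then $|x-u|\le2/R$ by Schwarz's lemma. Hence $T$ is within $2/R$ of $u+\Lambda(\tau,w)$, and within $3/R$ of $w$ if $|q|\ge M$. This gives (i) and (ii). In both cases $T$ and $x$ lie in a fixed compact subset of $\DD$, and (iii) follows.
\end{proof}

\begin{lemma}\label{dbar}
Let $\xi,\xi'\in\T$ and let $v$ be measurable on $\DD$ with $|v(z)|\le1/\min(|z-\xi|,|z-\xi'|)$. Then $\db u=v$ has a continuous distributional solution in $\DD$ which is bounded by an absolute constant.
\end{lemma}

\begin{proof}
Splitting $v$ into two parts, we may assume that $\xi=\xi'$. Take
\[
u(z)=\frac1\pi\int_\DD\frac{v(w)}{z-w}\,\frac{(1-\overline\xi z)^{1/2}}{(1-\overline\xi w)^{1/2}}\,d\lambda_2(w).
\]
This is a continuous solution. The substitution $w=\xi+(z-\xi)w'$ shows that $\pi|u(z)|\le\int_\C|1-w'|^{-1}|w'|^{-3/2}\,d\lambda_2(w')<\infty$.
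\end{proof}

For the rest of this section, let $E$, $K$ and $f$ be as in Theorem \ref{closure}(b). After scaling we may assume that $\|f\|_K\le1/4$, and we extend $f$ to a uniformly continuous function on $\C$ with the same bound. Fix $0<\eps<1/4$. By (F1), $G=\DD\setminus E$ is a domain. Let $\Pi:\DD\to G$ be a holomorphic universal covering map. We note two consequences of the hypotheses.

\begin{itemize}
\item[(H1)] For each $\alpha>0$ there is a holomorphic $h:K^\circ\to G$ with $|h-f|<\alpha$ which, on each component of $K^\circ$, is equal to $f$ or constant.
\item[(H2)] For each $\alpha>0$ there is a compact set $S\subset G$ which meets every continuum of diameter at least $\alpha$ in $\overline{B(0,1/2)}$.
\end{itemize}
Here (H1) follows from (b) and the density of $G$ in $\DD$. If (H2) failed, there would be such continua lying arbitrarily close to $E$, and a Hausdorff limit of them would be a non-degenerate continuum in $E$.

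We call $F$ \emph{admissible} if it is a continuous map from an open neighbourhood of $K$ into $G$ and $\|F-f\|_K<\eps$. Our aim is to find a holomorphic admissible map.

\begin{lemma}\label{start}
There is an admissible map which is holomorphic off a compact subset of $K^\circ$.
\end{lemma}

\begin{proof}
Let $\alpha=\eps/8$ and take a grid of closed squares on each of which $f$ has oscillation less than $\alpha$. For each square $Q$, the set $\{v\in\C:Q+v\subset K\}$ is closed, so its boundary is nowhere dense. By Baire's theorem we can therefore translate the grid so that every square contained in $K$ is contained in $K^\circ$.

On these squares put $F_0=h$, with $h$ from (H1). At each remaining vertex $v$ choose $F_0(v)\in B(f(v),\alpha)\setminus E$. On each remaining edge $[v,v']$ let $F_0$ be a path in $B(f(v),2\alpha)\setminus E$ with the given endpoints, which exists by (F1). Each remaining square has an interior point outside $K$, and we extend $F_0$ to the punctured square by radial projection from this point to the boundary. Then $F_0$ is a continuous map from a neighbourhood of $K$ into $G$, and $|F_0-f|<4\alpha=\eps/2$.

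By (F2) there is a rational function $R$ such that
\[
|R-F_0|<\min\big(\eps/2,\dist(F_0(K),\C\setminus G)\big)
\]
on $\partial K$, and hence on an open set $W\supset\partial K$. Let $0\le\chi\le1$ be continuous, with compact support in $K^\circ$ and equal to $1$ near $K\setminus W$. Then $\chi F_0+(1-\chi)R$, restricted to a small neighbourhood of $K$, has the required properties.
\end{proof}

The main step removes the singularities from one component of $K^\circ$ without any loss in $\eps$.

\begin{proposition}\label{main}
Let $F$ be admissible and holomorphic off a compact set $Z\subset K^\circ$, and let $U$ be a component of $K^\circ$. Then there is an admissible map which is holomorphic off $Z\setminus U$.
\end{proposition}

\begin{proof}
\textit{1. The fixed data.} Choose $0<\kappa<\eps/20$ with $\|F-f\|_K<\eps-10\kappa$. Using (F2), we find a bounded open set $V\supset K$, a compact set $L\subset\DD$ and a continuous map $\ell:V\to L$ such that
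\[
\Pi\circ\ell=F\quad\text{and}\quad|F-f|<\eps-10\kappa\qquad\text{on }V.
\]
The lift $\ell$ is holomorphic off $Z$. Choose $\eta>0$ such that $V$ contains the $8\eta$-neighbourhood of $K$ and $|f(x)-f(x')|<\kappa$ for $|x-x'|<8\eta$. Take $h$ from (H1) with $\alpha=\kappa$, take $S$ from (H2) with $\alpha=\kappa/2$, and let $\psi,\psi_n$ be as in (F3). Put $H=h\circ\psi$, and let $g:\DD\to\DD$ be holomorphic with $\Pi\circ g=H$.

Fix a finite set of points $c\in h(U)$ such that the discs $B(c,\kappa)$ cover $h(U)$. For each of them put
\[
B_c=B(c,\eps-5\kappa),\qquad L_c=\{w\in L:|\Pi(w)-c|\le\eps-6\kappa\}.
\]
The compact set $L_c$ meets only finitely many components $Y$ of $\Pi^{-1}(B_c)$. So we obtain finitely many pairs $(c,Y)$. Each $Y$ is simply connected by the maximum principle, and we fix a conformal map $\varphi:\DD\to Y$. Since $B_c\setminus E$ is connected, $\Pi\circ\varphi:\DD\to B_c\setminus E$ is a covering map. There is $r_1<1$ such that, for all pairs,
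\begin{equation}\label{r1}
S\cap\overline{B(c,2\kappa)}\subset(\Pi\circ\varphi)(B(0,r_1)).
\end{equation}
For each pair we apply Lemma \ref{switch} with $L_0=L_c\cap Y$ and $\beta=\kappa/2$, and we let $M$ be the largest of the resulting constants $M$. From now on, $C$ denotes constants which depend only on the data fixed so far. They are independent of the parameters $t$ and $n$ chosen below.

Let $|J|$ be the normalized length of an arc $J\subset\T$, and $\zeta_J$ its midpoint. For closed dyadic arcs $J$ with $|J|\le1/2$ and conformal maps $\Psi$ on $\DD$, put
\[
W_J=\{s\xi:\xi\in J,\ |J|/2\le1-s\le|J|\},\qquad e_J(\Psi)=|J|^2\max_{W_J}|\Psi'|^2.
\]
The $|J|/4$-neighbourhoods of the sets $W_J$ have bounded overlap. So the mean value inequality gives
\begin{equation}\label{area}
\sum_Je_J(\Psi)\le C\int_\DD|\Psi'|^2\,d\lambda_2=C\lambda_2(\Psi(\DD)).
\end{equation}
In particular, $(1-|z|)|\psi'(z)|\to0$ as $|z|\to1$, and
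\[
\sigma_t:=t+2\eta^{-2}\sum_{|J|\le t}e_J(\psi)\to0\qquad(t\to0).
\]
Let $t<1/16$ be a power of $2$ and $r=1-t$. Since $h$ is uniformly continuous on $U$, the following hold for small $t$:
\begin{itemize}
\item[(t1)] $|H(w)-H(z)|\le\kappa$ whenever $|z|=r$ and $\rho(z,w)\le12\log2$,
\item[(t2)] $|\psi(z)-\psi(rz)|<\eta$ for $|z|\le r$,
\item[(t3)] $\psi^{-1}(Z\cap U)\subset B(0,1-8t)$.
\end{itemize}
We also take $t$ so small that $\sigma_t<1/45$ and that $\sigma_t$ meets the finitely many requirements in Step 5, which involve only $\kappa$ and the constants $C$.

\medskip
\textit{2. Local lifts.} Let $J_j$ be the dyadic arcs of length $t$, in cyclic order. Put $J_j^*=J_j\cup J_{j+1}$, $z_j=r\zeta_{J_j^*}$ and
\[
R_j(y)=\{s\xi:\xi\in J_j^*,\ y\le1-s\le8t\}\qquad(0<y\le t).
\]
On $R_j(y)$ we have $|1-\overline{z_j}z|\le16t$. Hence, by \eqref{h2},
\begin{equation}\label{box}
e^{\rho(z_j,z)}\le2^{10}t/y\qquad(z\in R_j(y)).
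\end{equation}
Let $\Delta_j$ be the largest open hyperbolic disc about $z_j$ on which $|H-H(z_j)|\le\kappa$. Its radius $b_j$ may be infinite, and $e^{b_j}\ge2^{12}$ by (t1). Choose one of the points $c$, say $c_j$, with $|H(z_j)-c_j|<\kappa$. Let $O_j\subset V$ be the open $8\eta$-neighbourhood of $\psi(\Delta_j)$. Then
\begin{equation}\label{near}
|H-c_j|<2\kappa\ \text{ on }\Delta_j,\qquad|f-c_j|<4\kappa\ \text{ on }O_j.
\end{equation}
Thus $\ell(O_j)\subset L_{c_j}$. As $O_j$ is connected, one of our pairs $(c_j,Y_j)$ satisfies
\begin{equation}\label{inY}
\ell(O_j)\subset L_{c_j}\cap Y_j.
\end{equation}
Let $\varphi_j$ and $T_j$ be the conformal map and the switch belonging to this pair.

We claim that there are a power of two $y_j\le t$ and a holomorphic map $a_j:\Delta_j\to\DD$ with $\Pi\circ\varphi_j\circ a_j=H$ such that
\begin{equation}\label{depth}
R_j(y_j)\subset\Delta_j\qquad\text{and}\qquad1-|a_j|\ge\frac{y_j}{Ct}\ \text{ on }R_j(t).
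\end{equation}
If $b_j=\infty$, we take any lift $a_j$ and then a sufficiently small $y_j$. Otherwise we define $y_j$ by $2^{11}\le e^{b_j}y_j/t<2^{12}$. Then $y_j\le t$, and \eqref{box} gives $\rho(z_j,\cdot)\le b_j-\log2$ on $R_j(y_j)$.

By maximality there is $w_2\in\partial\Delta_j$ with $|H(w_2)-H(z_j)|=\kappa$. Follow the geodesic from $z_j$ to $w_2$ until $|H-H(z_j)|$ first equals $\kappa/2$. By the choice of $S$, this segment contains a point $w_1$ with $H(w_1)\in S$. We have $\rho(w_1,w_2)\ge|H(w_1)-H(w_2)|\ge\kappa/2$, and so $\rho(z_j,w_1)\le b_j-\kappa/2$. By \eqref{r1} we can choose the lift $a_j$ with $|a_j(w_1)|<r_1$. For $z\in R_j(t)$, the Schwarz--Pick lemma, \eqref{h3} and \eqref{box} yield
\[
\rho(0,a_j(z))\le C+\rho_{\Delta_j}(w_1,z_j)+\rho_{\Delta_j}(z_j,z)\le b_j+C.
\]
In view of \eqref{h2}, this proves \eqref{depth}.

Both $\varphi_j\circ a_j$ and $g$ lift $H$ on $\Delta_j$. Hence there is an automorphism $\gamma_j$ of $\DD$ with $\Pi\circ\gamma_j=\Pi$ and $\gamma_j\circ\varphi_j\circ a_j=g$ on $\Delta_j$.

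\medskip
\textit{3. The exceptional arcs.} We write $\Psi=\psi_n$. Let $\mathcal E_j$ be the family of dyadic arcs $J\subset J_j^*$ with
\[
|J|\le y_j\qquad\text{and}\qquad e_J(\Psi)\ge\eta^2(|J|/y_j)^{1/4}.
\]
Put $\mu_{j,J}=(|J|/y_j)^{1/2}$, $s_j=\sum_{J\in\mathcal E_j}\mu_{j,J}$ and $\sigma=\sum_js_j$. Then
\[
s_j\le\eta^{-2}\sum_{J\subset J_j^*,\ |J|\le y_j}e_J(\psi_n)(|J|/y_j)^{1/4}.
\]
As $n\to\infty$, the right-hand side tends to the same expression for $\psi$. Indeed, each term converges by (F3), and the tails are uniformly small by \eqref{area}. Every dyadic arc of length at most $t$ lies in two of the $J_j^*$. Using (F3) and (t3), we can therefore fix $n$ such that $V_n\subset V$ and
\begin{equation}\label{n}
\begin{gathered}
\sigma\le\sigma_t,\qquad\Psi^{-1}(Z\cap U)\subset B(0,1-8t),\\
|\Psi(z)-\psi(z)|<\eta\qquad(|z|\le1-\min_jy_j).
\end{gathered}
\end{equation}

The discs $B(\zeta_J,4t\mu_{j,J})$, taken over all $j$ and all $J\in\mathcal E_j$, cover a part of $\T$ of normalized measure at most $2t\sigma<t$. So each $J_i$ has an interior point $\xi_i$ outside all these discs. Since $t\mu_{j,J}\ge|J|$, no arc of any $\mathcal E_j$ contains a point $\xi_i$. Let $I_j\subset J_j^*$ be the closed arc from $\xi_j$ to $\xi_{j+1}$, and put
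\[
X_j=\{s\xi:\xi\in I_j,\ 0<1-s\le7t\},\qquad
q_j(z)=36M\sum_{J\in\mathcal E_j,\ J\subset I_j}\frac{|J|}{1+|J|-\overline{\zeta_J}z}.
\]
The function $q_j$ is holomorphic in $\DD$, and each term has positive real part. We claim that
\begin{equation}\label{alt}
\Psi(z)\in O_j\quad\text{or}\quad|q_j(z)|\ge M\qquad(z\in X_j).
\end{equation}
Let $z=s\xi\in X_j$. If $1-s\ge y_j$, then $z\in\Delta_j$, and $\Psi(z)\in O_j$ by \eqref{n}. Otherwise put $z^*=(1-y_j)\xi\in\Delta_j$. The segment from $z^*$ to $z$ is covered by sets $W_J$ with $\xi\in J$, one for each dyadic length $|J|$ between $1-s$ and $y_j$. If none of these arcs belongs to $\mathcal E_j$, then
\[
|\Psi(z)-\Psi(z^*)|\le\sum_J\tfrac12e_J(\Psi)^{1/2}\le\frac\eta2\sum_{i\ge0}2^{-i/8}<7\eta,
\]
and again $\Psi(z)\in O_j$ by \eqref{n}. If one of them belongs to $\mathcal E_j$, then it is contained in $I_j$, and $|1+|J|-\overline{\zeta_J}z|\le6|J|$. The corresponding term of the sum has real part at least $1/36$, so $\re q_j(z)\ge M$. This proves \eqref{alt}.

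Next we define cut-off functions. Let
\[
\delta(z)=\min_i|z-\xi_i|,\qquad\chi(z)=\min\Big(1,\max\Big(0,\,2-\frac{4(1-|z|)}{\delta(z)}\Big)\Big)\qquad(z\in\DD).
\]
Then $\chi$ is locally Lipschitz with $|\nabla\chi|\le C/\delta$. It vanishes near the radii ending at the points $\xi_i$. It also vanishes for $1-|z|\ge2\pi t$, because $\delta(z)\le1-|z|+2\pi t$. Hence $\chi=\sum_j\chi_j$, where $\chi_j$ is locally Lipschitz and has its support (relative to $\DD$) in the interior of $X_j$.

If $\zeta$ is an interior point of $I_j$ and $|z-\zeta|\le\delta(\zeta)/5$, then $1-|z|\le\delta(z)/4$, and so $\chi_j(z)=1$. Thus $\chi_j(z)\ne1$ implies $|z-\zeta_J|\ge\frac45t\mu_{j,J}$ for all arcs $J$ occurring in $q_j$. With $P_j=tq_j/y_j$ and $|J|=y_j\mu_{j,J}^2$ we obtain
\begin{equation}\label{small}
|q_j(z)|\le|P_j(z)|\le45Ms_j\qquad\text{if }\chi_j(z)\ne1.
\end{equation}

\medskip
\textit{4. Gluing.} Put $\widehat g(z)=g(rz)$. For $z\in X_j$ we have $rz\in R_j(t)$, and we define
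\[
g_j(z)=\gamma_j\Big(T_j\big(a_j(rz),\,\ell(\Psi(z)),\,q_j(z)\big)\Big).
\]
By \eqref{inY} and \eqref{alt}, Lemma \ref{switch} applies at every point of $X_j$. So $g_j:X_j\to\DD$ is continuous. By \eqref{n} it is holomorphic in the interior of $X_j$ off the compact set $Z'=\Psi^{-1}(Z\setminus U)$. Lemma \ref{switch}(iii) and \eqref{depth} give an integer $\nu$, depending only on the fixed data, such that
\begin{equation}\label{dist}
\rho(g_j,\widehat g)\le\nu\log(1+|P_j|)\qquad\text{on }X_j.
\end{equation}
Set
\[
\Phi=\widehat g+\sum_j\chi_j(g_j-\widehat g),\qquad P=\sum_jP_j.
\]
Hyperbolic discs are convex in the Euclidean sense. Therefore $\Phi$ maps $\DD$ into $\DD$, and \eqref{dist} also holds with $\Phi$ in place of $g_j$. Where $\chi_j>0$, all other $\chi_i$ vanish. There, \eqref{small} and $\re P\ge0$ give $1+|P_j|\le C|1+P|$. By \eqref{h2} it follows that
\begin{equation}\label{room}
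1-|\widehat g|\le C\,|1+P|^\nu\,(1-|\Phi|)\qquad\text{on }\DD,
\end{equation}
the inequality being trivial where $\chi=0$.

Off $Z'$ we have $\db\Phi=\sum_jv_j$, where $v_j=(g_j-\widehat g)\db\chi_j$ vanishes almost everywhere outside $\{0<\chi_j<1\}$. Put
\[
d_j=1-|g(z_j)|,\qquad m_j(z)=\frac{t^2}{(1-\overline{z_j}z)^2(1+P(z))^\nu}.
\]
On $\{0<\chi_j<1\}$, the estimates \eqref{h1}, \eqref{dist} and \eqref{small} give
\[
|g_j-\widehat g|\le Cs_j(1-|\widehat g|)\le Cs_jd_j,
\]
where the last step uses \eqref{h2} and \eqref{box}. On the same set $|P|\le45M\sigma$, so $|m_j|\ge1/C$. Moreover, $\delta(z)=\min(|z-\xi_j|,|z-\xi_{j+1}|)$ on $X_j$. Thus $|v_j/m_j|\le Cs_jd_j/\delta$, and Lemma \ref{dbar} provides continuous functions $u_j$ on $\DD$ with
\[
\db u_j=v_j/m_j,\qquad|u_j|\le Cs_jd_j.
\]
For all $z\in\DD$ we have $1-|rz|\ge t$ and $|1-\overline{z_j}rz|\le2|1-\overline{z_j}z|$. So the Schwarz--Pick lemma and \eqref{h2} give
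\[
d_j\le16\,t^{-2}|1-\overline{z_j}z|^2(1-|\widehat g(z)|).
\]
Together with \eqref{room} this shows that $d_j|m_j|\le C(1-|\Phi|)$ on $\DD$. Hence the continuous function
\[
\widetilde g=\Phi-\sum_jm_ju_j
\]
is holomorphic off $Z'$, by Weyl's lemma, and satisfies
\[
|\widetilde g-\Phi|\le C\sigma(1-|\Phi|).
\]

\medskip
\textit{5. The approximation.} If $\sigma_t$ is small enough, the last estimate and \eqref{h1} show that $\widetilde g(\DD)\subset\DD$ and $\rho(\widetilde g,\Phi)<\kappa/2$. Define $\widetilde F=\Pi\circ\widetilde g\circ\Psi^{-1}$ on $D_n$, and $\widetilde F=F$ on the other components of $V_n$. Then $\widetilde F:V_n\to G$ is continuous, and it is holomorphic off $Z\setminus U$. It remains to show that
\begin{equation}\label{goal}
|\Pi(\Phi(z))-f(x)|\le\eps-\kappa/2\qquad(z\in\DD,\ x=\Psi(z)).
\end{equation}

Suppose first that $\chi_j(z)=1$ for some $j$. Then $\Pi(\Phi(z))$ is the image under $\Pi$ of the value of $T_j$, and we use \eqref{alt}. If $x\in O_j$, then $\Pi(\Phi(z))$ is within $\kappa/2$ of $B_{c_j}$ by Lemma \ref{switch}(i), and \eqref{goal} follows from \eqref{near}. If $|q_j(z)|\ge M$, then $|\Pi(\Phi(z))-F(x)|\le\kappa/2$ by Lemma \ref{switch}(ii), and \eqref{goal} holds as well.

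Now suppose that $\chi(z)<1$. By \eqref{small} and \eqref{dist},
\[
|\Pi(\Phi(z))-H(rz)|\le\rho(\Phi(z),\widehat g(z))\le C\sigma<\kappa,
\]
provided that $\sigma_t$ is small enough. If $|z|\le r$, then $|\psi(rz)-x|<2\eta$ by (t2) and \eqref{n}, so $|H(rz)-f(x)|<2\kappa$. If $|z|>r$, then $z$ lies in some $X_j$, and $|q_j(z)|<M$ by \eqref{small}. Hence $x\in O_j$ by \eqref{alt}, and $|H(rz)-f(x)|<6\kappa$ by \eqref{near}. Since $20\kappa<\eps$, we obtain \eqref{goal} in both cases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{closure}]
Hurwitz's theorem shows that (a) implies (b). Assume (b), and take the map from Lemma \ref{start}. It is holomorphic off a compact subset of $K^\circ$, and this subset meets only finitely many components. Applying Proposition \ref{main} once for each of them, we obtain an admissible map $F$ which is holomorphic in a neighbourhood of $K$. The compact set $F(K)$ is disjoint from the closed set $E$. By Runge's theorem there is a polynomial $p$ which omits $E$ on $K$ and satisfies $\|p-f\|_K<\eps$.
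\end{proof}

\section{Proof of Theorem \ref{char}}\label{sec3}

Sufficiency follows from Theorem \ref{closure}. For necessity we use the observation from \cite[Proposition 1]{AR} that a path can be forced to cross a continuum. In our situation the continuum lies only in $\overline E$, so a path might cross it without meeting $E$. We prevent this by running the path through the interior of $K$, where polynomials are open maps.

\begin{proof}[Proof of Theorem \ref{char}]
Suppose that $\overline E$ is totally disconnected and that $f\in A(K)$ omits $E$ on $K^\circ$. On each component of $K^\circ$, the function $f$ is constant or has open image, and in the second case it omits $\overline E$. So Theorem \ref{closure}, applied to $\overline E$, shows that $E$ is avoidable.

Now suppose that $\overline E$ is not totally disconnected. We first assume that $\overline E$ contains an open disc $B$. If $E$ itself contains a disc, a one-point set $K$ shows that $E$ is not avoidable. Otherwise let $K$ consist of two disjoint closed discs, on which $f$ takes two different constant values from $B\setminus E$. A polynomial close to $f$ is non-constant. It therefore maps $K^\circ$ onto an open set which meets $B$, and hence $E$.

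We may thus assume that $\overline E$ is nowhere dense. Being closed and not totally disconnected, it contains a non-degenerate continuum $\Gamma$. After an affine change of the values, we have $\Gamma\subset B(0,1/2)$ and $\pm i\alpha\in\Gamma$ for some $\alpha\in(0,1/2)$. Then
\begin{itemize}
\item[$(*)$] every path in $\{|\im w|<\alpha\}$ from $\{\re w<-1/2\}$ to $\{\re w>1/2\}$ meets $\Gamma$.
\end{itemize}
Indeed, such a path, continued by two horizontal rays which miss $\Gamma$, separates $i\alpha$ from $-i\alpha$.

For $n\ge1$ let $\mathcal P_n$ be the compact set of polynomials $p$ of degree at most $n$, with coefficients bounded by $n$, such that $|p(x)-x|\le\alpha/2$ on $[-1,1]$. These polynomials are non-constant, so each $p^{-1}(\Gamma)$ is closed and nowhere dense. Divide the rectangle
\[
R_n=\{z:|\re z|\le1,\ 4^{-n}\le\im z\le2\cdot4^{-n}\}
\]
into squares of side $4^{-n}$. Each $p\in\mathcal P_n$ omits $\Gamma$ on some closed disc inside a given square, and so do all nearby polynomials in $\mathcal P_n$. By compactness, every square contains a finite family of open discs such that each $p\in\mathcal P_n$ omits $\Gamma$ on at least one of them.

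From each vertical side of a square, draw a horizontal segment into each chosen disc of the adjacent square or squares, using different heights for all segments. A vertical side together with its segments will be called a comb. The combs are pairwise disjoint. We enclose them in the interiors of pairwise disjoint closed Jordan regions, each lying within $4^{-n-1}$ of its comb.

Let $K$ be the union of $[-1,1]$ and all these regions, for all $n$. Regions belonging to different $n$ lie in disjoint horizontal strips, and they accumulate only on $[-1,1]$. So $K$ is compact with connected complement, and $K^\circ$ is the union of the interiors of the regions. Put $f(x)=x$ on $[-1,1]$. On each region of level $n$, let $f$ be a constant which lies outside $\overline E$ and within $4^{-n}$ of the region. The diameters of the regions tend to $0$. Hence $f\in A(K)$, and $f$ omits $E$ on $K^\circ$.

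Assume that a polynomial $p$ omits $E$ on $K$ and satisfies $\|p-f\|_K<\alpha/2$. For large $n$ we have $p\in\mathcal P_n$ and
\[
|p(z)-z|+|\im z|<\alpha\qquad(z\in R_n).
\]
The open set $p(K^\circ)$ misses $E$, and therefore $\Gamma$. So $p$ omits $\Gamma$ on all combs. In each square it also omits $\Gamma$ on one of the chosen discs, and this disc meets the combs of both vertical sides. We thus obtain a path in $R_n$ from the left side to the right side on which $p$ omits $\Gamma$. Its image under $p$ contradicts $(*)$. Hence $E$ is not avoidable.
\end{proof}

\begin{remark}
The example with two discs applies to every countable dense set $E$. It shows that functions which are constant on components of $K^\circ$ have to be excluded in \cite[Theorem 1]{AR}. If $\overline E$ is nowhere dense, such functions are not needed for the counterexample. One may add to $f$, on each region, a non-constant linear function which is so small that $f$ remains continuous and still omits $\overline E$ there.
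\end{remark}

\end{document}
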